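\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{The Exact Range of the Single-Jump Tail Law\\ for Nonlinear SGD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under regularly varying gradient noise, a large error of constant-stepsize SGD is typically one shock transported by the gradient flow. Li, Lei, Wei and Wu recently proved such a tail law for tail index $t\in(1,2)$, gradients with $p$ moments, and tolerances $\gamma^a$ with $(t-p)/t<a<(t-1)/t$, where $\gamma$ is the stepsize. For all $1<p<t<\infty$, we give conditions on the tolerance and the horizon that are necessary and sufficient for the law to hold throughout the model class. For $t<2$ and pure power tails, the exact window is
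$\frac{t-1}{t}-\frac{p-1}{t-p}<a<\frac{t-1}{t}$.
It can contain fixed and growing tolerances, which settles the fixed-tolerance problem they left open for nonlinear drifts. We need no bound on the Taylor remainder, and we replace their superlogarithmic burn-in by a logarithmic one with the best constant. When the sample Hessian is itself regularly varying, we also obtain the two-term law that holds at and beyond the end of the window.
\end{abstract}

\section{Introduction}\label{sec:intro}

When gradient noise is heavy tailed, a large error of the last SGD iterate is usually the trace of a single large gradient. A formula based on this picture can be used only for the tolerances and running times at which it is valid. We determine those tolerances and running times.

Let $\varepsilon_n$ be iid, let $g$ be jointly measurable, and place the target at the origin:
\begin{equation}\label{eq:sgd}
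 m(x)=\E g(x,\varepsilon),\qquad X_n=X_{n-1}-\gamma g(X_{n-1},\varepsilon_n),\qquad X_0=x_0 .
\end{equation}
For SGD, $m$ is the gradient of an objective $M$, but the tail law does not require this. Suppose that $\eta=-g(0,\varepsilon)$ is regularly varying with index $t$ and tail measure $\mu_\eta$, and that $g(x,\varepsilon)-g(0,\varepsilon)$ has $L^p$ norm $O(|x|)$. The \emph{single-jump law} at tolerance $u_\gamma$ and horizon $n_\gamma$ states that, as $\gamma\downarrow0$,
\begin{equation}\label{eq:law}
 \Pp(X_{n_\gamma}/u_\gamma\in A)=L_\gamma(u_\gamma)\{\nu_b(A)+o(1)\},
\end{equation}
where
\begin{equation}\label{eq:objects}
 L_\gamma(u)=\frac{\Pp(|\eta|>u/\gamma)}{\gamma},\qquad
 \nu_b(A)=\int_0^\infty\mu_\eta\{z:\varphi_s(z)\in A\}\,\dd s .
\end{equation}
Here $b(z)=\lim m(u_\gamma z)/u_\gamma$ is the drift seen at the scale of the tolerance, and $\varphi$ is the flow of $-b$.

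\citet[Theorem~1]{LLWW} proved \eqref{eq:law} for $1<t<2$, with $b(z)=\nabla m(0)z$ and
\begin{equation}\label{eq:old-window}
 u_\gamma=c\gamma^a,\qquad \frac{t-p}{t}=\frac{t-1}{t}-\frac{p-1}{t}<a<\frac{t-1}{t}.
\end{equation}
They assume a quadratic Taylor remainder for $m$ and, unless $x_0=0$, a horizon with $n_\gamma\gamma/\log(1/\gamma)\to\infty$. They reach fixed tolerances only for affine $m$ and leave the nonlinear case open. We show that the correct window is
\begin{equation}\label{eq:new-window}
 \frac{t-1}{t}-\frac{p-1}{t-p}<a<\frac{t-1}{t}.
\end{equation}
For $t=1.5$ and $p=1.2$, the interval $(1/5,1/3)$ becomes $(-1/3,1/3)$.

The lower endpoint in \eqref{eq:old-window} comes from a moment bound on the distance between SGD and its linearization. We avoid that comparison. A maximal inequality shows that leaving a small multiple of the tolerance already has probability $O(L_\gamma(u_\gamma))$. After the exit, a law of large numbers is therefore accurate enough. The endpoint in \eqref{eq:new-window} marks a competing mechanism, in which one large value of the state-dependent noise multiplies an iterate of ordinary size.

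\subsection{Contributions}
\begin{itemize}
\item \textbf{A necessary and sufficient range.}
Theorem~\ref{thm:main} proves \eqref{eq:law} under three explicit conditions on $(u_\gamma,n_\gamma)$, for arbitrary tolerance sequences and every $t>1$. Theorem~\ref{thm:sharp} shows that if one condition fails, the law fails for some model with a quadratic objective and smooth sample losses.

\item \textbf{Weaker hypotheses and fixed tolerances.}
For shrinking tolerances, differentiability at the target replaces the remainder condition. For fixed tolerances, a continuous drift with a unique flow suffices, and uniqueness cannot be dropped. Centered dissipativity is relaxed to a Lyapunov condition.

\item \textbf{The law beyond the range.}
For a regularly varying sample Hessian, Theorem~\ref{thm:two} identifies a second term that takes over at the end of the window. Its constant involves the central limit law of SGD.
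\end{itemize}

\subsection{Related literature}

\textbf{Heavy-tailed SGD.}
The closest work is \citet{LLWW}. Besides the results above, they treat H\"older remainders in a window no larger than \eqref{eq:old-window}. They also introduce the nonlinear-flow integral in \eqref{eq:objects} as a deterministic diagnostic and test it numerically. Our moment bound adapts their regularized Lyapunov function. Stable limits for SGD are studied by \citet{BMY} and \citet{GKS}.

\textbf{Concentration inequalities.}
Exponential-plus-polynomial bounds go back to \citet{FN}, whose truncation method we use. Versions for SGD with more than two moments include \citet{LZW} and \citet{Wu}. The latter also handles distance-dependent noise by stopping. \citet{AMZ} prove maximal bounds for decreasing stepsizes under a Lyapunov condition like ours. Our inequality allows infinite variance and separates the additive noise from the state-dependent noise, which is needed to locate the window. Rare state-dependent outcomes are used for last-iterate lower bounds by \citet{BCCP}.

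\textbf{Single large jumps.}
For random walks, the domain of the single-jump approximation is classical \citep{Nagaev,DDS}. The decomposition into a large jump followed by deterministic motion underlies the exit-time results of \citet{IP} and \citet{HP}. \citet{WR} prove sample-path large deviations on bounded effective time intervals, for Lipschitz coefficients and noise that factors into a function of the state and an iid vector. At a fixed stepsize, stationary tails of random recursions are described by \citet{Kesten}, \citet{Grey} and \citet{DD}. The second term in Theorem~\ref{thm:two} is a small-stepsize analogue of the product lemma of \citet{Breiman}.

\section{Setting and main tail results}\label{sec:main}

\paragraph{Notation.}
The dimension $d$ and the point $x_0$ are fixed. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\F_k=\sigma(\varepsilon_1,\dots,\varepsilon_k)$. Limits are taken as $\gamma\downarrow0$, possibly along a sequence, and inequalities are asserted for small $\gamma$. Constants $C,c$ may depend on the model but not on $\gamma$, the time index, or the tolerance.

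\begin{assumption}[Lyapunov stability]\label{ass:lyap}
We have $m(0)=0$. There are $\alpha>0$ and a function $U$ with globally Lipschitz gradient such that $U(0)=0$ and
\[
 U(x)\ge|x|^2,\qquad \ip{\nabla U(x)}{m(x)}\ge2\alpha U(x),\qquad x\in\R^d .
\]
\end{assumption}
The choice $U(x)=|x|^2$ gives the centered dissipativity of \citet{LLWW}. If $M$ has a Lipschitz gradient, has its unique minimum at $0$, and satisfies the Polyak--\L ojasiewicz inequality, one may take a multiple of $M-M(0)$, by the quadratic growth bound of \citet{KNS}.

\begin{assumption}[Regular variation]\label{ass:rv}
The vector $\eta=-g(0,\varepsilon)$ is regularly varying with index $t\in(1,\infty)$. That is, $\Pp(\eta/y\in A)/\Pp(|\eta|>y)\to\mu_\eta(A)$ as $y\to\infty$ for $\mu_\eta$-continuity sets $A$ bounded away from zero, where $\mu_\eta(cA)=c^{-t}\mu_\eta(A)$ and $\mu_\eta\{|z|>1\}=1$.
\end{assumption}

\begin{assumption}[$L^p$ increments]\label{ass:lp}
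For some $p\in(1,t)$ and $K<\infty$, we have $\|g(x,\varepsilon)-g(0,\varepsilon)\|_p\le K|x|$ for all $x$.
\end{assumption}
This is equivalent to the local increment bound and the global growth bound of \citet{LLWW} taken together. A model with $p\ge t$ satisfies it for every exponent in $(1,t)$.

\begin{assumption}[Drift at the tolerance scale]\label{ass:flow}
The maps $z\mapsto m(u_\gamma z)/u_\gamma$ converge locally uniformly to a continuous map $b$. For every $z$, the equation $\dot\varphi_s=-b(\varphi_s)$, $\varphi_0=z$, has a unique solution $\varphi_s(z)$ for $s\ge0$.
\end{assumption}
This assumption serves to define $\nu_b$. If $u_\gamma\to0$, it holds with $b(z)=Hz$ whenever $H=\nabla m(0)$ exists. If $u_\gamma=1$, it holds with $b=m$ whenever $m$ is locally Lipschitz. If $u_\gamma\to\infty$, it holds for every asymptotically linear $m$.

Define a truncated variance, the central scale, and the remaining initial error by
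\begin{equation}\label{eq:scales}
 v_\gamma(u)=\frac1\gamma\E\min\{|\gamma\eta/u|^2,1\},\qquad v_\gamma(s_\gamma)=1,\qquad r_k=e^{-\alpha k\gamma}|x_0| .
\end{equation}
Then $L_\gamma\le v_\gamma$, and $s_\gamma$ is regularly varying at zero with index
\[
 \sigma=1-1/\min(t,2).
\]

\begin{theorem}[Single-jump law]\label{thm:main}
Let Assumptions~\ref{ass:lyap}--\ref{ass:flow} hold and let $T_\gamma=n_\gamma\gamma\to\infty$. Suppose that
\begin{align}
 v_\gamma(u_\gamma)\log\{2+1/L_\gamma(u_\gamma)\}&\to0,\tag{C1}\label{C1}\\
 r_{n_\gamma}/u_\gamma&\to0,\tag{C2}\label{C2}\\
 \frac{\gamma^{p-1}(s_\gamma^p+T_\gamma r_{n_\gamma}^p)}{u_\gamma^pL_\gamma(u_\gamma)}&\to0.\tag{C3}\label{C3}
\end{align}
Then $\nu_b$ is finite away from zero, and \eqref{eq:law} holds for every Borel set $A$ bounded away from zero with $\nu_b(\partial A)=0$.
\end{theorem}

\begin{theorem}[Necessity]\label{thm:sharp}
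Fix $\alpha>0$, $x_0\in\R^d$, a centered law for $\eta$ satisfying Assumption~\ref{ass:rv}, and $p\in(1,t)$. Let $u_\gamma>0$ and $T_\gamma\to\infty$ violate at least one of \eqref{C1}--\eqref{C3}. Then there is a stochastic gradient $g$, not depending on $\gamma$, with the following properties. It has this innovation law and $m(x)=\alpha x$, it satisfies Assumption~\ref{ass:lp}, and $g(\cdot,\varepsilon)$ is almost surely the gradient of a smooth function. Moreover, \eqref{eq:law} fails for $A=\{|z|>R\}$ with some $R>0$.
\end{theorem}

These models satisfy Assumptions~\ref{ass:lyap}--\ref{ass:flow}. For $t<2$ they also satisfy the four assumptions of \citet[Theorem~1]{LLWW}. Hence \eqref{C1}--\eqref{C3} cannot be relaxed in either class.

\begin{corollary}[Power tolerances and burn-in]\label{cor:power}
Let Assumptions~\ref{ass:lyap}--\ref{ass:flow} hold with $u_\gamma=c\gamma^a$, and let $T_\gamma\to\infty$. Put
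\[
 a_*=1-\frac{p\sigma}{t-p},\qquad \tau_*=\max\Big\{a,\frac{(t-p)(1-a)}{p}\Big\}.
\]
The law \eqref{eq:law} holds if $a_*<a<\sigma$ and either $x_0=0$ or $\liminf\alpha T_\gamma/\log(1/\gamma)>\tau_*$.

Conversely, let $\Pp(|\eta|>y)\sim c_\eta y^{-t}$. One of \eqref{C1}--\eqref{C3} fails if $a\notin(a_*,\sigma)$, or if $x_0\ne0$ and $\alpha T_\gamma\le\tau_*\log(1/\gamma)$.
\end{corollary}

For $t<2$ the interval $(a_*,\sigma)$ is \eqref{eq:new-window}. It is longer than \eqref{eq:old-window} by the factor $t/(t-p)$. For $t\ge2$ it is nonempty exactly when $p>t/2$. Since $a_*\to-\infty$ as $p\uparrow t$, every $a<\sigma$ is allowed when the increments have all moments below $t$.

\begin{remark}[Reading the conditions]
Condition \eqref{C1} excludes an accumulation of small shocks. It means $u_\gamma/s_\gamma\to\infty$ for $t<2$, and $u_\gamma/\sqrt{\gamma\log(1/\gamma)}\to\infty$ for $t>2$. Condition \eqref{C2} removes the deterministic transient. Condition \eqref{C3} excludes a large multiplicative shock. Such a shock can act on a recent iterate of size $s_\gamma$, or on the transient at any time during the run. The second possibility produces the factor $T_\gamma$.
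\end{remark}

\section{Why one shock is enough}\label{sec:why}

The proof uses a moment bound, a maximal inequality, and a transfer from the law of one noise step to the law of the last iterate. Set $q=\min(p,2)$ and $\ell=\log(1/\gamma)$. With $\eta_k=-g(0,\varepsilon_k)$, write
\begin{equation}\label{eq:decomp}
 X_k=\Phi(X_{k-1})+\gamma\xi_k,\qquad \Phi(x)=x-\gamma m(x),\qquad \xi_k=\eta_k+D_k,
\end{equation}
where $D_k=m(X_{k-1})-g(X_{k-1},\varepsilon_k)+g(0,\varepsilon_k)$. Both $\eta_k$ and $D_k$ are martingale differences. Assumption~\ref{ass:lp} gives
\begin{equation}\label{eq:growth}
 |m(x)|\le K|x|,\qquad \E[|D_k|^p\mid\F_{k-1}]\le(2K|X_{k-1}|)^p .
\end{equation}

\subsection{Moments and a maximal inequality}

The first result extends Theorem~2 of \citet{LLWW} to all $t>1$ and to general $U$. It also keeps the exact contraction rate.

\begin{theorem}[Moment bound]\label{thm:moment}
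Under Assumptions~\ref{ass:lyap}--\ref{ass:lp}, the chain started at $x$ satisfies
\begin{equation}\label{eq:moment-x}
 \|X_k\|_p\le C(s_\gamma+e^{-\alpha k\gamma+Ck\gamma^q}|x|)
\end{equation}
uniformly in $k\ge0$ and $x\in\R^d$. For the fixed starting point $x_0$,
\begin{equation}\label{eq:moment}
 \|X_k\|_p\le C(s_\gamma+r_k),\qquad k\ge0 .
\end{equation}
\end{theorem}

Markov's inequality now gives a tail bound of order $(s_\gamma/u)^p$, which is much larger than $L_\gamma(u)$. The next theorem gains a factor $\gamma^{p-1}$ on this term. Put
\[
 n'=\max\{0,n-\lceil\ell^2/\gamma\rceil\},\qquad X_n^*=\max_{n'\le k\le n}e^{-\alpha\gamma(n-k)}|X_k| .
\]

\begin{theorem}[Maximal Fuk--Nagaev inequality]\label{thm:max}
Let Assumptions~\ref{ass:lyap}--\ref{ass:lp} hold and fix $J>0$. There are $C,c>0$ such that, for all small $\gamma$, all $n\ge0$, and all $u>Cr_n$,
\begin{equation}\label{eq:max}
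 \Pp(X_n^*>u)\le C\{L_\gamma(u)+e^{-c/v_\gamma(u)}+\gamma^J\}+\Pi_n(u),
\end{equation}
where
\begin{equation}\label{eq:Pi}
 \Pi_n(u):=\sum_{k=n'+1}^n\Pp\{\gamma e^{-\alpha\gamma(n-k)}|D_k|>cu\}
 \le C\gamma^{p-1}\frac{s_\gamma^p+n\gamma r_n^p}{u^p}.
\end{equation}
\end{theorem}
Appendices~\ref{app:moment} and~\ref{app:max} contain the proofs.

\subsection{From one noise step to the last iterate}

For measures that are finite away from zero, write $\mu_\gamma\to\mu$ if $\int f\,\dd\mu_\gamma\to\int f\,\dd\mu$ for all bounded continuous $f$ that vanish near zero. Lipschitz functions $f$ suffice. The convergence is equivalent to convergence on $\mu$-continuity sets bounded away from zero \citep{HL}. For $S\ge0$ put $n_S=n_\gamma-\lfloor S/\gamma\rfloor$.

\begin{proposition}[Transfer]\label{prop:transfer}
Let Assumptions~\ref{ass:lyap}--\ref{ass:flow} hold, with $u_\gamma/s_\gamma\to\infty$ and $T_\gamma\to\infty$. Let $0<\Lambda_\gamma\to0$. Let $\mu$ be finite away from zero and give no mass to spheres centered at zero. Suppose the following.
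\begin{enumerate}
\item[(a)] There is a finite function $\Delta$, with $\Delta(R)\to0$ as $R\to\infty$, such that
\[
 \limsup\Lambda_\gamma^{-1}\Pp(X_{n_S}^*>Ru_\gamma)\le\Delta(R)\qquad\text{for all }S\ge0,\ R>0 .
\]
\item[(b)] Whenever $0\le n_\gamma-k_\gamma=O(1/\gamma)$, $E_\gamma\in\F_{k_\gamma-1}$ and $\Pp(E_\gamma)\to1$,
\[
 (\gamma\Lambda_\gamma)^{-1}\Pp(\gamma\xi_{k_\gamma}/u_\gamma\in\cdot\,,\ E_\gamma)\to\mu .
\]
\end{enumerate}
Then $\Lambda_\gamma^{-1}\Pp(X_{n_\gamma}/u_\gamma\in\cdot)\to\int_0^\infty\mu\{z:\varphi_s(z)\in\cdot\}\,\dd s$, and the limit is finite away from zero.
\end{proposition}

Appendix~\ref{app:transfer} proves the proposition. Theorem~\ref{thm:main} is the case $\Lambda_\gamma=L_\gamma(u_\gamma)$, $\mu=\mu_\eta$.

\section{Consequences and extensions}\label{sec:consequences}

The proofs for this section are in Appendix~\ref{app:ext}.

\medskip\noindent\textbf{What is the law at a fixed tolerance?}
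The exponent $a=0$ lies in the window exactly when $p>t/(1+\sigma)$.

\begin{corollary}[Fixed tolerances]\label{cor:fixed}
Let Assumptions~\ref{ass:lyap}--\ref{ass:lp} hold with $p>t/(1+\sigma)$. Let $m$ be continuous, and let $-m$ have a unique forward flow $\varphi$. Suppose that $T_\gamma\to\infty$, and that $x_0=0$ or $\liminf\alpha T_\gamma/\ell>(t-p)/p$. Then
\[
 \Pp(X_{n_\gamma}\in\cdot)/L_\gamma(1)\to\nu_m .
\]
If $m=\nabla M$, then for every $\epsilon>0$,
\[
 \frac{\Pp\{M(X_{n_\gamma})-M(0)>\epsilon\}}{L_\gamma(1)}\to\int\inf\{s\ge0:M(\varphi_s(z))-M(0)\le\epsilon\}\,\mu_\eta(\dd z).
\]
\end{corollary}

For $t<2$ the moment condition reads $p>t^2/(2t-1)$. \citet{LLWW} found this condition to be sufficient for affine $m$. Thus nonlinearity costs no additional moments. For pure power tails, Theorem~\ref{thm:sharp} shows that the condition cannot be weakened, even to equality. Some hypothesis on the flow is needed. Appendix~\ref{app:peano} gives a model that satisfies their assumptions but whose fixed-tolerance tail depends on $x_0$ after a superlogarithmic horizon.

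\medskip\noindent\textbf{What replaces the law beyond the window?}
A moment bound does not determine the answer, so we give the state-dependent noise a tail measure. Let
\begin{equation}\label{eq:mult}
 g(x,\varepsilon)=m(x)-\eta-\Xi x,\qquad |m(x)|\le K|x| .
\end{equation}
Here $\Xi$ is a centered random matrix, regularly varying with index $t'\in(1,t)$ and tail measure $\mu_\Xi$ normalized by $\Pp(\|\Xi\|>y)$. Assume that $H=\nabla m(0)$ exists. Let $Z$ have the stationary Ornstein--Uhlenbeck law \eqref{eq:Z}, which is the weak limit of $X_n/s_\gamma$. It is stable for $t<2$ and Gaussian for $t\ge2$. Define
\[
 L'_\gamma(u)=\frac{\Pp\{\|\Xi\|>u/(\gamma s_\gamma)\}}{\gamma},\qquad
 \nu'_b(A)=\int_0^\infty\E\,\mu_\Xi\{\Theta:\varphi_s(\Theta Z)\in A\}\,\dd s .
\]

\begin{theorem}[Two-term law]\label{thm:two}
In this model, let Assumptions~\ref{ass:lyap}, \ref{ass:rv} and~\ref{ass:flow} and condition \eqref{C1} hold, and let $u_\gamma\le\gamma^{-K_0}$ for some $K_0>0$. Suppose that $T_\gamma\to\infty$, and that $x_0=0$ or $\alpha T_\gamma\ge\ell$. Suppose also that $\Xi$ and $\eta$ are independent, or that $L'_\gamma(u_\gamma)/L_\gamma(u_\gamma)$ tends to $0$ or $\infty$. Then
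\[
 \Pp(X_{n_\gamma}/u_\gamma\in A)=L_\gamma(u_\gamma)\{\nu_b(A)+o(1)\}+L'_\gamma(u_\gamma)\{\nu'_b(A)+o(1)\}
\]
for every Borel set $A$ bounded away from zero with $(\nu_b+\nu_b')(\partial A)=0$.
\end{theorem}

For power tolerances the two rates cross at $a=1-t'\sigma/(t-t')$, which is $a_*$ with $p=t'$. For instance, \citet{LLWW} consider a scalar model of the form \eqref{eq:mult} with $t=1.5$ and $t'=1.25$. Their theorem covers $1/6<a<1/3$ as $p\uparrow t'$. Theorem~\ref{thm:two} gives the tail of that model for every $a<1/3$, and the second term is negligible exactly when $a>-2/3$.

\medskip\noindent\textbf{What if the objective has several basins?}
At shrinking tolerances, local assumptions suffice as long as escape from the basin is rarer than the event of interest.

\begin{corollary}[Local assumptions]\label{cor:local}
Let Assumption~\ref{ass:rv} hold, and let Assumption~\ref{ass:lp} hold only near $0$. Suppose that $m(0)=0$ and that $H=\nabla m(0)$ exists, with eigenvalues of positive real part. Let $x_0=0$, $u_\gamma\to0$ and $T_\gamma\to\infty$. If \eqref{C1} and \eqref{C3} hold and
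\[
 T_\gamma\{L_\gamma(1)+\gamma^{p-1}s_\gamma^p\}=o\{L_\gamma(u_\gamma)\},
\]
then \eqref{eq:law} holds with $b(z)=Hz$.
\end{corollary}

\section{Discussion}

Conditions \eqref{C1}--\eqref{C3} describe exactly when the innovation law, the contraction rate, and an $L^p$ increment bound guarantee the single-jump law. Their necessity is a statement about the model class. An individual model with lighter state-dependent noise can obey the law on a larger range. Our results are first-order limits in fixed dimension. They give no rate for the relative error, and they do not cover horizons on which transitions between basins contribute to the tail.

\appendix

\section{Proof of the moment bound}\label{app:moment}

\subsection{Standard facts}
We use Potter's bounds and Karamata's theorem \citep{BGT}. The function $y\mapsto\E\min\{|\eta/y|^2,1\}$ is continuous and regularly varying with index $-\min(t,2)$. For large $y$ it is strictly decreasing and at least $cy^{-2}$. Thus $s_\gamma$ is well defined and $s_\gamma\ge c\sqrt\gamma$. For fixed $\beta<t$, all $u\ge\gamma$ and all $\lambda\ge1$,
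\begin{equation}\label{eq:potter}
 L_\gamma(\lambda u)\le C\lambda^{-\beta}L_\gamma(u),\qquad
 L_\gamma(u/\lambda)\le C\lambda^{t+1}L_\gamma(u),\qquad
 v_\gamma(\lambda u)\le C\lambda^{-1}v_\gamma(u).
\end{equation}
For fixed $0<\beta<t$ and all $y\ge1$,
\begin{equation}\label{eq:karamata}
 \E[|\eta|^\beta;|\eta|>y]\le Cy^\beta\Pp(|\eta|>y).
\end{equation}
The centered vector $\eta$ lies in a stable or normal domain of attraction \citep{Rv}. In our normalization this means that
\begin{equation}\label{eq:doa}
 \gamma^{-1}\log\E e^{i\ip{\zeta}{\gamma\eta/s_\gamma}}\to\Psi(\zeta)\qquad\text{locally uniformly in }\zeta .
\end{equation}
Here $e^\Psi$ is the characteristic function of a centered stable law of index $\min(t,2)$ that is not a point mass. Finally, for martingale differences $d_i$, the Doob and von Bahr--Esseen inequalities give
\begin{equation}\label{eq:vbe}
 \E\max_{j\le k}\Big|\sum_{i\le j}d_i\Big|^q\le C\sum_{i\le k}\E|d_i|^q .
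\end{equation}

Assumption~\ref{ass:lyap} implies $|\nabla U(x)|\le C|x|$ and $|x|^2\le U(x)\le C_0^2|x|^2$ for some $C_0\ge1$. By Taylor's formula and \eqref{eq:growth}, there is $\rho=e^{-\alpha\gamma+C\gamma^2}$ such that
\begin{equation}\label{eq:contract}
 U(\Phi(x))\le\rho^2U(x),\qquad |\Phi^j(x)|\le C_0\rho^j|x| ,
\end{equation}
where $\Phi^j$ is the $j$th iterate.

\subsection{Proof of Theorem~\ref{thm:moment}}
Let $W(x)=(s_\gamma^2+U(x))^{1/2}$, which is comparable to $s_\gamma+|x|$. Put $\psi(y)=y^2$ for $0\le y\le1$ and $\psi(y)=y^p$ for $y>1$. We claim that
\begin{equation}\label{eq:taylor}
 W(z+w)^p\le W(z)^p+\ip{\nabla W^p(z)}{w}+CW(z)^p\,\psi(|w|/W(z)).
\end{equation}
Indeed, $\nabla W^p=\frac p2W^{p-2}\nabla U$. For small $c$, this map has Lipschitz constant at most $CW(z)^{p-2}$ on the ball of radius $cW(z)$ about $z$. This proves \eqref{eq:taylor} for $|w|\le cW(z)$. For larger $w$, both $W(z+w)^p$ and the linear term are $O(|w|^p)$.

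The function $\psi(y)/y^q$ is nondecreasing. Also $\psi(y+y')\le C\{\psi(y)+\psi(y')\}$ and $\psi(y)\le y^q+y^p$. By \eqref{eq:karamata} and $L_\gamma(s_\gamma)\le v_\gamma(s_\gamma)=1$, we have $\E\psi(\gamma|\eta|/s_\gamma)\le C\gamma$. Condition on $X_k=x$ and put $z=\Phi(x)$. Since $W(z)$ is comparable to $W(x)$, these facts and \eqref{eq:growth} give
\[
 \E\big[\psi(\gamma|\xi_{k+1}|/W(z))\mid X_k=x\big]\le C\gamma\{s_\gamma/W(x)\}^q+C\gamma^q .
\]
By \eqref{eq:contract}, $W(z)^2\le\rho^2W(x)^2+C\gamma s_\gamma^2$. The linear term in \eqref{eq:taylor} has conditional mean zero, so
\[
 \E[W(X_{k+1})^p\mid X_k=x]\le(1-p\alpha\gamma+C\gamma^q)W(x)^p+C\gamma s_\gamma^qW(x)^{p-q}.
\]
Let $A_k=\|W(X_k)\|_p$. Jensen's inequality yields
\[
 A_{k+1}^p\le A_k^p\{1-p\alpha\gamma+C\gamma^q+C\gamma(s_\gamma/A_k)^q\}.
\]
Raise this to the power $q/p\le1$ and use $(1+y)^{q/p}\le1+qy/p$:
\[
 A_{k+1}^q\le(1-q\alpha\gamma+C\gamma^q)A_k^q+C\gamma s_\gamma^q .
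\]
Iteration proves \eqref{eq:moment-x}. If $k\gamma^q\le1$, then \eqref{eq:moment} follows at once. Otherwise the exponential in \eqref{eq:moment-x} is at most $\exp(-\alpha\gamma^{1-q}/2)=o(s_\gamma)$, and \eqref{eq:moment} follows again.\qed

\section{Proof of the maximal inequality}\label{app:max}

Write $L=L_\gamma(u)$ and $v=v_\gamma(u)$. We may assume that $v$ is below a small fixed constant, since otherwise \eqref{eq:max} holds for large $C$. Then $u\ge s_\gamma$, and $L\le v$ is small. All sums in this appendix run over $n'<k\le n$.

\paragraph{Step 1: a pathwise inequality.}
For $n'\le k\le n$ set
\[
 \theta_k=\rho^{n-k},\qquad Q_k=\theta_k^2U(X_k)/u^2,
\]
and let $\tau$ be the first such $k$ with $Q_k>1$, with $\tau=\infty$ if there is none. In this range $1\le\theta_ke^{\alpha\gamma(n-k)}\le2$. Hence $X_n^*>u$ implies $\tau\le n$.

If $n'=0$, then $Q_{n'}\le1/3$ because $u>Cr_n$. If $n'>0$, then \eqref{eq:moment} gives
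$\Pp(Q_{n'}>1/3)\le Ce^{-p\alpha\ell^2}s_\gamma^{-p}\le\gamma^J$. Define
\[
 e_k=\one_{\{\tau\ge k\}}\frac{\theta_k\nabla U(\Phi(X_{k-1}))}{u},\qquad
 w_k^{(1)}=\one_{\{\tau\ge k\}}\frac{\gamma\theta_k\eta_k}{u},\qquad
 w_k^{(2)}=\one_{\{\tau\ge k\}}\frac{\gamma\theta_kD_k}{u}.
\]
The vector $e_k$ is predictable, and each $w^{(i)}$ is a martingale difference sequence. By \eqref{eq:contract} and the Lipschitz property of $\nabla U$, there is $C_1\ge1$ such that $|e_k|\le C_1$ and, on $\{\tau\ge k\}$,
\[
 Q_k\le Q_{k-1}+\sum_{i=1}^2\big\{\ip{e_k}{w_k^{(i)}}+C_1|w_k^{(i)}|^2\big\}.
\]
With $\Sigma_i=\sum_k\{\ip{e_k}{w_k^{(i)}}+C_1|w_k^{(i)}|^2\}$, we obtain
\begin{equation}\label{eq:reduce}
 \Pp(X_n^*>u)\le\gamma^J+\Pp(\Sigma_1>1/3)+\Pp(\Sigma_2>1/3).
\end{equation}

\paragraph{Step 2: truncation.}
For $\lambda\ge1$ and $0<\delta\le1$, let
\[
 h(y)=3C_1^2\lambda^2y^2e^{2C_1\lambda y}\one_{\{y\le\delta\}}+C_1\lambda y\one_{\{y>\delta\}} .
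\]
For every vector $w$,
\[
 \exp\{\lambda(\ip{e_k}{w}+C_1|w|^2)\}\one_{\{|w|\le\delta\}}\le1+\lambda\ip{e_k}{w}+h(|w|).
\]
For $|w|\le\delta$ this follows from $e^y\le1+y+y^2e^{|y|}/2$. For $|w|>\delta$ the right side is at least one. Put $h_k=\E[h(|w_k^{(i)}|)\mid\F_{k-1}]$. The left side at $w=w_k^{(i)}$, multiplied by $e^{-h_k}$, has conditional mean at most one. The product of these factors therefore has mean at most one. If $\sum_kh_k\le\Gamma$ almost surely, Markov's inequality gives
\begin{equation}\label{eq:exp}
 \Pp(\Sigma_i>1/3)\le\sum_k\Pp(|w_k^{(i)}|>\delta)+e^{-\lambda/3+\Gamma}.
\end{equation}

\paragraph{Step 3: the innovation.}
Take $i=1$, $\delta=1/(24C_1)$, and $1\le\lambda\le6\log(1/L)$. Then $e^{2C_1\lambda\delta}\le L^{-1/2}$. Splitting at $y=1/\lambda$ gives
\[
 h(y)\le C\lambda^2\min(y^2,1)+C\lambda^2L^{-1/2}\one_{\{y>1/\lambda\}}+C_1\lambda y\one_{\{y>\delta\}} .
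\]
The right side is nondecreasing. Moreover $|w_k^{(1)}|\le y_k:=\gamma\theta_k|\eta_k|/u$, and $y_k$ is independent of $\F_{k-1}$. Since $\gamma\sum_k\theta_k\le C$, the bounds \eqref{eq:potter} and \eqref{eq:karamata} yield
\[
 \sum_k\E\min(y_k^2,1)\le Cv,\qquad
 \sum_k\Pp(y_k>1/\lambda)\le C\lambda^{t+1}L,\qquad
 \sum_k\E[y_k;y_k>\delta]\le CL .
\]
The quantities $\lambda^{t+3}L^{1/2}$ and $\lambda L$ are bounded, so we may take $\Gamma=C_2\lambda^2v+C$. Choose $\lambda=\min\{6\log(1/L),1/(6C_2v)\}$, which is at least one for small $v$. Then \eqref{eq:exp} gives
\[
 \Pp(\Sigma_1>1/3)\le CL+Ce^{-\lambda/6}\le C(L+e^{-c/v}).
\]

\paragraph{Step 4: the state-dependent noise.}
Take $i=2$ and $\lambda=3J\ell$. Fix $\delta$ so small that $e^{2C_1\lambda\delta}\le\gamma^{-(q-1)/2}$. Then $h(y)\le C\ell^2\gamma^{-(q-1)/2}y^q$. On $\{\tau\ge k\}$ we have $\theta_k|X_{k-1}|\le Cu$, so \eqref{eq:growth} gives $\E[|w_k^{(2)}|^q\mid\F_{k-1}]\le C\gamma^q$. There are at most $2\ell^2/\gamma$ terms, and hence $\sum_kh_k\le C\ell^4\gamma^{(q-1)/2}\le1$. By \eqref{eq:exp},
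\[
 \Pp(\Sigma_2>1/3)\le\Pi_n(u)+3\gamma^J,
\]
provided $c\le\delta/2$ in \eqref{eq:Pi}. Together with \eqref{eq:reduce} and Step~3, this proves \eqref{eq:max}.

Finally, Markov's inequality, \eqref{eq:growth} and \eqref{eq:moment} give
\[
 \Pi_n(u)\le C\frac{\gamma^p}{u^p}\sum_ke^{-p\alpha\gamma(n-k)}(s_\gamma^p+r_{k-1}^p)
 \le C\gamma^{p-1}\frac{s_\gamma^p+n\gamma r_n^p}{u^p},
\]
which is \eqref{eq:Pi}.\qed

\section{Transfer and proof of the single-jump law}\label{app:transfer}

From now on we write $u=u_\gamma$, $n=n_\gamma$, $L=L_\gamma(u)$, $v=v_\gamma(u)$ and $V_k=X_k/u$.

\begin{lemma}[Motion after a shock]\label{lem:fluid}
Let Assumptions~\ref{ass:lyap}--\ref{ass:flow} hold and let $u/s_\gamma\to\infty$. Then $\varphi$ is jointly continuous and $|\varphi_s(z)|\le C_0e^{-\alpha s}|z|$. For bounded continuous $f$, put $G_j(z)=\E[f(V_j)\mid V_0=z]$. For all $S,R<\infty$,
\[
 \sup_{j\gamma\le S,\ |z|\le R}|G_j(z)-f(\varphi_{j\gamma}(z))|\to0 .
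\]
\end{lemma}
\begin{proof}
Joint continuity is standard for a continuous vector field with unique solutions. Write
\[
 V_j=z-\gamma\sum_{i<j}\frac{m(uV_i)}{u}+N_j,\qquad N_j=\frac\gamma u\sum_{i\le j}\xi_i .
\]
Split each $\gamma\eta_i$ according to whether its norm exceeds $s_\gamma$, and center both parts. For $i\le S/\gamma$, the small parts have total second moment at most $Ss_\gamma^2$. By \eqref{eq:karamata}, the large parts have total first moment at most $CSs_\gamma$. Doob's inequality gives
\begin{equation}\label{eq:eta-max}
 \E\max_{j\gamma\le S}\Big|\gamma\sum_{i\le j}\eta_i\Big|\le C_Ss_\gamma .
\end{equation}
By \eqref{eq:moment-x}, $\|V_i\|_q\le C_R$ for $|z|\le R$. Applying \eqref{eq:vbe} to the $D_i$, we get
\[
 \sup_{|z|\le R}\E\max_{j\gamma\le S}|N_j|\le C_{S,R}(s_\gamma/u+\gamma^{1-1/q})\to0 .
\]

Now consider deterministic sequences with $z_\gamma\to z$ and $\max_j|N_j|\to0$. By \eqref{eq:growth} and Gronwall's inequality, the $V_j$ are bounded. The linear interpolations of $j\gamma\mapsto V_j-N_j$ are thus uniformly Lipschitz on $[0,S]$. By Assumption~\ref{ass:flow}, every subsequential limit solves the flow equation from $z$, and so equals $\varphi_\cdot(z)$. Compactness of $\{|z|\le R\}$ now gives the uniform statement. Taking $N_j=0$ and using \eqref{eq:contract} gives the bound on $\varphi$.
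\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Write $\Lambda=\Lambda_\gamma$ and $w_k=\gamma\xi_k/u$. Let $f$ be continuous, with $0\le f\le1$ and $f=0$ on $\{|z|\le c_f\}$. Put $\delta=c_f/(5C_0)$, so that $f(\varphi_s(z))=0$ for $|z|\le5\delta$ and all $s$. Fix $S>0$. Applying (a) to $X_n^*$ shows that, for each $\epsilon>0$,
\begin{equation}\label{eq:rare}
 \Pp\Big(\max_{n_S\le k\le n}|V_k|>\epsilon\Big)\le\Pp(X_n^*>\epsilon e^{-\alpha S}u)=O(\Lambda).
\end{equation}
Let $\tau=\min\{k\ge n_S:|V_k|>\delta\}$. Then $\Pp(\tau\le n)=O(\Lambda)$, and the Markov property gives
\[
 \E f(V_n)=\E[G_{n-\tau}(V_\tau);\tau\le n].
\]
We split this expectation into three parts.

\emph{An old excursion: $\tau=n_S$.} Put $R_S=c_fe^{\alpha S}/(2C_0)$. By Lemma~\ref{lem:fluid}, $G_{n-n_S}(z)\to0$ uniformly for $|z|\le R_S$. This part is therefore at most
\[
 o(1)\Pp(\tau\le n)+\Pp(|V_{n_S}|>R_S)\le\{\Delta(R_S)+o(1)\}\Lambda .
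\]

\emph{An exit by a small step: $\tau>n_S$ and $|w_\tau|\le3\delta$.} Here $|V_\tau|\le(1+K\gamma)\delta+3\delta\le5\delta$. Thus $G_{n-\tau}(V_\tau)\to0$ uniformly, and this part is $o(\Lambda)$.

\emph{An exit by a large step.} If $\tau\ge k>n_S$ and $|w_k|>3\delta$, then $\tau=k$. The remaining part is therefore $\sum_{n_S<k\le n}I_k$, where
\[
 I_k=\E[G_{n-k}(V_k);\tau\ge k,\ |w_k|>3\delta].
\]
Take any $k=k_\gamma$ in this range with $(n-k)\gamma\to s$. By \eqref{eq:rare}, we can choose $\epsilon_\gamma\to0$ so slowly that $E_\gamma=\{\max_{n_S\le j<k}|V_j|\le\epsilon_\gamma\}$ has probability tending to one. Applying (b) to $E_\gamma$ and to the whole space gives
\[
 \Pp(|w_k|>3\delta,\ E_\gamma^c)=o(\gamma\Lambda).
\]
On $E_\gamma$ we have $\tau\ge k$ and $|V_k-w_k|\le2\epsilon_\gamma$. If also $|w_k|\le R$, Lemma~\ref{lem:fluid} gives $G_{n-k}(V_k)=f(\varphi_s(w_k))+o(1)$ uniformly. The event $|w_k|>R$ has probability $(\mu\{|z|>R\}+o(1))\gamma\Lambda$. Use (b) with the test function $f\circ\varphi_s$ and let $R\to\infty$:
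\[
 \frac{I_k}{\gamma\Lambda}\to\mathcal I(s):=\int f(\varphi_s(z))\,\mu(\dd z).
\]
The sequence $k_\gamma$ was arbitrary and $\mathcal I$ is continuous, so the convergence is uniform. Hence $\Lambda^{-1}\sum_kI_k\to\int_0^S\mathcal I(s)\,\dd s$.

Combining the three parts,
\[
 \int_0^S\mathcal I(s)\,\dd s\le\liminf\frac{\E f(V_n)}{\Lambda}\le\limsup\frac{\E f(V_n)}{\Lambda}\le\int_0^S\mathcal I(s)\,\dd s+\Delta(R_S).
\]
The upper bound is finite. Letting $S\to\infty$ proves both finiteness and convergence.
\end{proof}

To separate the two noise terms we use an elementary inequality. If $f:\R^d\to[0,1]$ is Lipschitz and vanishes on $\{|z|\le2\delta\}$, then for $\epsilon<\delta$,
\begin{equation}\label{eq:split}
 |f(z+z')-f(z)-f(z')|\le2\cdot\one_{\{\min(|z|,|z'|)>\epsilon\}}+C_f\,\epsilon\,\one_{\{\max(|z|,|z'|)>\delta\}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
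By \eqref{C1}, $v\to0$. Hence $L\to0$ and $u/s_\gamma\to\infty$. For fixed $R$ we have $v_\gamma(Ru)\le\max(1,R^{-2})v$, so \eqref{C1} also gives $e^{-c/v_\gamma(Ru)}=o(L)$. For $\beta\in(p,t)$, condition \eqref{C3} implies
\[
 \gamma^{2p-1}\le\gamma^{p-1}s_\gamma^p\le u^pL\le C\gamma^{p-1}(u/\gamma)^{p-\beta}.
\]
Thus $u$ is bounded by a power of $1/\gamma$, and we can fix $J$ with $\gamma^J=o(L)$.

Apply Theorem~\ref{thm:max} at time $n_S$ and level $Ru$. This is allowed by \eqref{C2}, since $r_{n_S}\le e^{\alpha S}r_n$. By \eqref{C3}, $\Pi_{n_S}(Ru)=o(L)$. Hypothesis (a) of Proposition~\ref{prop:transfer} follows, with $\Lambda_\gamma=L$ and $\Delta(R)=CR^{-t}$.

Let $k$ and $E_\gamma$ be as in (b). For each $\epsilon>0$, \eqref{eq:growth}, \eqref{eq:moment} and \eqref{C3} give
\[
 \Pp(\gamma|D_k|>\epsilon u)=O\{\gamma^p(s_\gamma^p+r_n^p)u^{-p}\}=o(\gamma L).
\]
Since $\eta_k$ is independent of $E_\gamma$, Assumption~\ref{ass:rv} gives $\Pp(\gamma\eta_k/u\in\cdot\,,E_\gamma)/(\gamma L)\to\mu_\eta$. Now use \eqref{eq:split} with $z=\gamma\eta_k/u$ and $z'=\gamma D_k/u$, and let $\epsilon\downarrow0$. This proves (b) with $\mu=\mu_\eta$, and the proposition applies.
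\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
For $a<1$, regular variation gives
\[
 v=\gamma^{\min(t,2)(\sigma-a)+o(1)},\qquad
 \gamma^{1-p}u^pL=\gamma^{(t-p)(1-a)+o(1)},\qquad s_\gamma^p=\gamma^{p\sigma+o(1)} .
\]
Thus $a<\sigma$ gives \eqref{C1}, and $a>a_*$ controls the first term of \eqref{C3}. The horizon condition gives \eqref{C2} and controls the second term.

For the converse, pure power tails give $s_\gamma\ge c\gamma^\sigma$ and remove the $o(1)$ in the middle formula, up to a constant factor. If $a\ge\sigma$, then $u=O(s_\gamma)$ and \eqref{C1} fails. If $a\le a_*$, then \eqref{C3} fails. In the remaining case $r_n\ge\gamma^{\tau_*}|x_0|$. This violates \eqref{C2} if $\tau_*=a$, and \eqref{C3} otherwise.
\end{proof}

\section{Proof of necessity}\label{app:sharp}

\subsection{The central limit}
The following limit is of a known type \citep{BMY,GKS}. We include a proof under our assumptions.

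\begin{lemma}[Central limit]\label{lem:clt}
Let Assumptions~\ref{ass:lyap}--\ref{ass:lp} hold and let $H=\nabla m(0)$ exist. If $k\gamma\to\infty$ and $r_k=o(s_\gamma)$, then $X_k/s_\gamma$ converges in law to a vector $Z$ with
\begin{equation}\label{eq:Z}
 \E e^{i\ip{\zeta}{Z}}=\exp\int_0^\infty\Psi(e^{-sH^\top}\zeta)\,\dd s .
\end{equation}
In particular, $\Pp(Z\ne0)>0$.
\end{lemma}
\begin{proof}
Put $B=I_d-\gamma H$. Differentiating \eqref{eq:contract} at zero gives $\|B^j\|\le C_0\rho^j$. With $N=\lfloor S/\gamma\rfloor$,
\[
 X_k=B^NX_{k-N}+\gamma\sum_{j<N}B^j\{\eta_{k-j}+D_{k-j}+HX_{k-j-1}-m(X_{k-j-1})\}.
\]
For fixed $S$ and small $\gamma$, \eqref{eq:moment} gives $\|X_i\|_p\le Cs_\gamma$ for $k-N\le i\le k$, with $C$ independent of $S$. The first term thus has $L^1$ norm at most $Ce^{-\alpha S}s_\gamma$. By \eqref{eq:vbe}, the $D$ terms contribute $O(\gamma^{1-1/q}s_\gamma)$ in $L^q$. For every $\epsilon>0$ we have $|Hx-m(x)|\le\epsilon|x|+C_\epsilon|x|^p$, so the remainder terms contribute $o(s_\gamma)$ in $L^1$. By \eqref{eq:doa}, the log characteristic function of $\gamma s_\gamma^{-1}\sum_{j<N}B^j\eta_{k-j}$ tends to $\int_0^S\Psi(e^{-sH^\top}\zeta)\,\dd s$. Let $S\to\infty$. The last claim holds because $\operatorname{Re}\Psi$ is nonpositive and not identically zero.
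\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Put $\rho_0=1-\alpha\gamma$. For $m(x)=\alpha x$, the law \eqref{eq:law} asserts that
\begin{equation}\label{eq:radial}
 \Pp(|X_n|>Ru)/L\to R^{-t}/(\alpha t)\qquad\text{for every }R>0 .
\end{equation}
In Steps 1 and 2 we assume \eqref{eq:radial} for the additive model $g(x,\varepsilon)=\alpha x-\eta$ and deduce \eqref{C1} and \eqref{C2}.

\paragraph{Step 1: condition \eqref{C1}.}
Probabilities are at most one, so $\limsup L\le\alpha tR^t$ for every $R$. Hence $L\to0$ and $u/\gamma\to\infty$. Suppose that $v\log(1/L)\ge c_0>0$ along a sequence. Since $v\le\E|\eta|/u$ and $\log(1/L)\le C\log(u/\gamma)$, we get $u=O(\ell)$ and $\log(1/L)=O(\ell)$. For $\epsilon>0$ set
\[
 N_1=\lfloor\epsilon\log(1/L)\rfloor\to\infty,\qquad \gamma'=N_1\gamma\to0,\qquad N_2=\lfloor1/\gamma'\rfloor .
\]
We have $\min(N_1^2y^2,1)\ge N_1^2\{\min(y^2,1)-\one_{\{y>1/N_1\}}\}$ for $y\ge0$. With \eqref{eq:potter}, this gives
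\[
 v_{\gamma'}(u)\ge N_1v-CN_1^{t+2}L\ge\epsilon c_0/2
\]
eventually. The last bound in \eqref{eq:potter} then implies $s_{\gamma'}\ge c_\epsilon u$.

Let $X'$ be an independent copy of $X$, with innovations $\eta_j'$, and put $\tilde\eta_j=\eta_j-\eta_j'$. Since $\rho_0^{N_2}\to1$, \eqref{eq:doa} shows that
\[
 Y_\gamma=\frac{\gamma'}{s_{\gamma'}}\sum_{j<N_2}\rho_0^j\tilde\eta_{n-j}
\]
converges to the symmetric law with exponent $2\operatorname{Re}\Psi$. So there are a unit vector $e$ and $c_1\in(0,1)$, independent of $\epsilon$, with $\Pp(\ip e{Y_\gamma}\ge c_1)\ge c_1$ eventually.

In $X_n-X_n'=\gamma\sum_{j<n}\rho_0^j\tilde\eta_{n-j}$, the first $N_1N_2\le1/\gamma$ terms form $N_1$ independent blocks. Each block is a copy of $Y_\gamma$ multiplied by a number that is at least $e^{-2\alpha}s_{\gamma'}/N_1$. The rest of the sum is symmetric and independent of the blocks. Therefore
\[
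 \Pp(|X_n-X_n'|\ge c_1e^{-2\alpha}s_{\gamma'})\ge c_1^{N_1}/2 .
\]
Take $\epsilon=1/\{2\log(1/c_1)\}$. Then $\Pp(|X_n|>Ru)\ge L^{1/2}/4$ for a small fixed $R$, contrary to \eqref{eq:radial}. This proves \eqref{C1}.

\paragraph{Step 2: condition \eqref{C2}.}
By Step 1, $s_\gamma=o(u)$. The difference $X_n-\rho_0^nx_0$ is the additive chain started at zero, so its $L^p$ norm is $O(s_\gamma)$. Suppose that $r_n\ge c_0u$ along a sequence. Then $T_\gamma=O(\ell)$ and $\rho_0^n|x_0|\sim r_n$. Hence $\Pp(|X_n|>c_0u/2)\to1$, contrary to \eqref{eq:radial}.

\paragraph{Step 3: a model for \eqref{C3}.}
It remains to treat the case in which \eqref{C1} and \eqref{C2} hold but \eqref{C3} fails. Choose $\gamma_i\to0$ along which
\begin{equation}\label{eq:fail}
 \gamma^{p-1}\max(s_\gamma^p,T_\gamma r_n^p)\ge c_0u^pL
\end{equation}
and the same term always attains the maximum. For $\gamma=\gamma_i$ we define a scale $\varsigma$, a set of times $I$, and an annulus $\mathcal A_i$.

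\emph{Case A: the maximum is $s_\gamma^p$.} Then $r_n=o(s_\gamma)$. Take $Z$ from \eqref{eq:Z} with $H=\alpha I_d$, and choose $c_1$ with $\pi_0:=\Pp(c_1<|Z|<1/c_1)>0$. Set $c_2=c_1e^{-2\alpha}$ and
\[
 \varsigma=s_\gamma,\qquad I=\{k:n-1/\gamma\le k<n\},\qquad \mathcal A_i=\{c_1s_\gamma<|x|<s_\gamma/c_1\}.
\]

\emph{Case B: the maximum is $T_\gamma r_n^p$.} Then $x_0\ne0$, $T_\gamma=O(\ell)$, $\rho_0^n|x_0|\sim r_n$ and $\rho_0^{n/2}/s_\gamma\to\infty$. Set $\pi_0=1$, $c_2=1/2$ and
\[
 \varsigma=r_n,\qquad I=\{k:n/3\le k\le n/2\},\qquad \mathcal A_i=\{\tfrac12\rho_0^{n/2}|x_0|<|x|<2\rho_0^{n/3}|x_0|\}.
\]

In both cases $\varsigma=o(u)$ and the annuli shrink to zero. After thinning the sequence, there are smooth radial functions $\chi_i:\R^d\to[0,1]$ with disjoint compact supports in $\R^d\setminus\{0\}$ and with $\chi_i=1$ on $\mathcal A_i$. Fix $R\ge1$ and put
\[
 h_i=\frac{4Ru}{c_2\gamma\varsigma}\qquad\text{at }\gamma=\gamma_i .
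\]
Then $\gamma_ih_i\to\infty$, and we may assume $h_i\ge1$ for all $i$. Let $\varepsilon=(\eta,\iota,\omega)$ have independent components, with $\iota$ a symmetric sign and $\omega$ uniform on $(0,1)$. Define
\[
 g(x,\varepsilon)=\alpha x-\eta-\iota\,x\sum_ih_i\one_{\{\omega\le h_i^{-p}\}}\chi_i(x).
\]
The sum has finitely many nonzero terms. The last term of $g$ is therefore a smooth radial field, and hence a gradient. It has mean zero and $L^p$ norm at most $|x|$. Thus Assumption~\ref{ass:lp} holds with $K=\alpha+1$.

\paragraph{Step 4: the lower bound.}
Start this chain at any $x$, and let $j\gamma=O(\ell)$. Then
\[
 X_j-\rho_0^jx=\gamma\sum_{l\le j}\rho_0^{j-l}(\eta_l+D_l).
\]
The $\eta$ part has $L^p$ norm $O(s_\gamma)$, as in Step 2. By \eqref{eq:vbe} and \eqref{eq:moment-x}, the $q$th moment of the $D$ part is at most $C\gamma^{q-1}(s_\gamma^q+j\gamma\rho_0^{jq}|x|^q)$. Hence, uniformly in $x$ and in these $j$,
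\begin{equation}\label{eq:follow}
 \E|X_j-\rho_0^jx|\le Cs_\gamma+o(1)\rho_0^j|x| .
\end{equation}

Return to the start $x_0$ and take $\gamma=\gamma_i$. For $k\in I$, let $E_k\in\F_k$ be the event that
\[
 X_k\in\mathcal A_i,\qquad \rho_0^{n-k-1}|X_k|\ge c_2\varsigma,\qquad \omega_{l+1}>h_i^{-p}\ \text{ for all }l\in I\text{ with }l<k .
\]
The last requirement fails with probability at most $|I|h_i^{-p}=O(\ell\gamma^{p-1})$. Lemma~\ref{lem:clt} in Case A and \eqref{eq:follow} in Case B therefore give $\min_{k\in I}\Pp(E_k)\ge\pi_0-o(1)$.

The events $E_k\cap\{\omega_{k+1}\le h_i^{-p},\ \gamma|\eta_{k+1}|\le u\}$, $k\in I$, are disjoint. Each has probability at least $(\pi_0-o(1))h_i^{-p}$. On such an event,
\[
 \rho_0^{n-k-1}|X_{k+1}|\ge(\gamma h_i-1)c_2\varsigma-u\ge2Ru .
\]
By the Markov property and \eqref{eq:follow}, we then have $|X_n|>Ru$ with conditional probability $1-o(1)$. Summing over $k$ and using \eqref{eq:fail},
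\[
 \Pp(|X_n|>Ru)\ge(\pi_0-o(1))|I|h_i^{-p}\ge(c_3-o(1))R^{-p}L .
\]
The constant $c_3>0$ depends only on $\pi_0,c_0,c_2$ and $p$. Since $p<t$, we can fix $R$ in Step 3 so that $c_3R^{-p}>R^{-t}/(\alpha t)$. Then \eqref{eq:radial} fails.\qed

\section{Proofs of the extensions}\label{app:ext}

\subsection{Fixed tolerances and local assumptions}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
The first claim is Corollary~\ref{cor:power} with $u_\gamma=1$. By Assumption~\ref{ass:lyap}, $m$ vanishes only at zero. Thus $M$ is strictly decreasing along the flow away from zero, and each trajectory meets $\{M-M(0)=\epsilon\}$ at most once. By Fubini's theorem this level set is $\nu_m$-null, and $\nu_m\{M-M(0)>\epsilon\}$ equals the stated integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Choose a symmetric $P\succeq I_d$ with $PH+H^\top P\succ0$. For a small $\delta>0$, replace $g(x,\varepsilon)$ by $Hx-\eta$ on $\{|x|>\delta\}$. The new model satisfies Assumptions~\ref{ass:lyap}--\ref{ass:flow} with $U(x)=x^\top Px$, so Theorem~\ref{thm:main} applies to it. The two chains agree until they leave $\{|x|\le\delta\}$. Cover $[0,n]$ by $O(T_\gamma)$ intervals of length at most $1/\gamma$. At each right endpoint, apply Theorem~\ref{thm:max} to the new chain, at level $\delta e^{-\alpha}$ and with $J=t$. The exit probability is at most $CT_\gamma\{L_\gamma(1)+\gamma^{p-1}s_\gamma^p\}=o(L)$.
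\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Put $\bar G(y)=\Pp(\|\Xi\|>y)$, $y_\gamma=u/(\gamma s_\gamma)$, $L'=\bar G(y_\gamma)/\gamma$ and $K_1=K_0+3$. Then $1/\gamma\le y_\gamma\le\gamma^{1-K_1}$, so $\Lambda:=L+L'\to0$. It suffices to prove the claim along sequences on which $L/\Lambda$ has a limit $\pi$. We apply Proposition~\ref{prop:transfer} with
\[
 \mu=\pi\mu_\eta+(1-\pi)\mu',\qquad \mu'(A)=\E\,\mu_\Xi\{\Theta:\Theta Z\in A\}.
\]
The measure $\mu'$ is homogeneous, and it is finite away from zero because $\E|Z|^{t'}<\infty$. Hence $\mu$ charges no centered sphere, and $\nu_b'$ is finite away from zero by the flow bound in Lemma~\ref{lem:fluid}.

Fix $\epsilon>0$ so small that $t'+3\epsilon<t$ and that $p=t'-\epsilon$ satisfies $3\epsilon K_1<\min(p-1,1/3)$. Assumption~\ref{ass:lp} holds for this $p$. Fix $J>K_1(t+1)$, so that $\gamma^J=o(L)$.

\paragraph{Step 1: uniform integrability.}
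Consider indices $k$ with $r_k\le\gamma^{3/5}$. Since $s_\gamma\ge c\sqrt\gamma$, we have $r_k=o(s_\gamma)$ and $k\gamma r_k^p\le s_\gamma^p$. Theorem~\ref{thm:max} and \eqref{eq:potter} give
\[
 \Pp(|X_k|>\lambda s_\gamma)\le C(\lambda^{-t'-3\epsilon}+\gamma^J+\gamma^{p-1}\lambda^{-p}),\qquad\lambda\ge1 .
\]
Let $Y_k=\min(|X_k|/s_\gamma,\gamma^{-K_1})$. Integrating this bound yields
\begin{equation}\label{eq:ui}
 \E Y_k^{t'+2\epsilon}\le C(1+\gamma^{J-K_1t}+\gamma^{p-1-3\epsilon K_1})\le C .
\end{equation}
For $1\le y\le\gamma^{-K_1}$, Potter's bound gives
\begin{equation}\label{eq:dominate}
 \bar G(ys_\gamma/|X_k|)\le C\bar G(y)(1+Y_k)^{t'+\epsilon}.
\end{equation}
When $Y_k=\gamma^{-K_1}$, this follows from $1\le Cy^{t'+\epsilon}\bar G(y)$. By \eqref{eq:ui}, the variables $(1+Y_k)^{t'+\epsilon}$ are uniformly integrable.

\paragraph{Step 2: hypothesis (a).}
Fix $S$ and $R$, and put $\vartheta_k=e^{-\alpha\gamma(n_S-k)}$. The horizon condition gives $r_{n_S}=O(\gamma)$. We split the sum $\Pi_{n_S}(Ru)$ according to the size of $\vartheta_k$.

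If $\vartheta_k\le\gamma^{1/3}$, then \eqref{eq:moment} gives $\vartheta_k\|X_{k-1}\|_p\le C\gamma^{1/3}s_\gamma$. By Markov's inequality these terms sum to $O(\ell^2\gamma^{p/3-1}y_\gamma^{-p})$. This is $o(L')$, because $y_\gamma^{-p}\le\gamma^{-2\epsilon K_1}\bar G(y_\gamma)$.

If $\vartheta_k>\gamma^{1/3}$, then $r_{k-1}\le\gamma^{3/5}$ and $1\le cRy_\gamma/\vartheta_k\le\gamma^{-K_1}$. Here $D_k=\Xi_kX_{k-1}$, with $\Xi_k$ independent of $X_{k-1}$. By \eqref{eq:ui} and \eqref{eq:dominate}, the $k$th term is at most
\[
 C\bar G(cRy_\gamma/\vartheta_k)\le C\vartheta_k\bar G(cRy_\gamma).
\]
These terms sum to at most $(CR^{-t'}+o(1))L'$, with $C$ independent of $R$ and $S$. As before, \eqref{C1} makes the exponential term in \eqref{eq:max} negligible. Thus (a) holds with $\Delta(R)=C(R^{-t}+R^{-t'})$.

\paragraph{Step 3: hypothesis (b).}
Let $k$ and $E_\gamma$ be as in (b), and let $f$ be as in \eqref{eq:split}. If $z_\gamma\to z$, regular variation of $\Xi$ gives
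\[
 \E f(\Xi z_\gamma/y_\gamma)/\bar G(y_\gamma)\to\int f(\Theta z)\,\mu_\Xi(\dd\Theta).
\]
By Lemma~\ref{lem:clt}, $X_{k-1}/s_\gamma$ converges in law to $Z$, also conditionally on $E_\gamma$. Condition on $\F_{k-1}$ and apply the extended continuous mapping theorem. Step 1 justifies taking expectations, so
\[
 \E[f(\gamma D_k/u);E_\gamma]/(\gamma L')\to\int f\,\dd\mu' .
\]
As in the proof of Theorem~\ref{thm:main}, $\E[f(\gamma\eta_k/u);E_\gamma]/(\gamma L)\to\int f\,\dd\mu_\eta$.

For fixed $\epsilon'>0$, consider $\Pp(\gamma|\eta_k|>\epsilon'u,\ \gamma|D_k|>\epsilon'u)$. It is always $O(\gamma\min(L,L'))$, and it is $O(\gamma^2LL')$ if $\Xi$ and $\eta$ are independent. Under either alternative in the theorem it is $o(\gamma\Lambda)$. Inequality \eqref{eq:split} now gives (b), and Proposition~\ref{prop:transfer} completes the proof.\qed

\subsection{Uniqueness of the flow cannot be dropped}\label{app:peano}
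Let $d=2$ and write $x=(x',x'')$. Let $\chi$ be smooth, nonnegative, supported in $[1,4]$, and equal to one on $[2,3]$. Let $\kappa\in C^1(\R)$ be nondecreasing, equal to $\frac23\max(y,0)^{3/2}$ for $y\le1$, and constant for $y\ge2$. For a small fixed $\epsilon>0$, put
\[
 M(x)=\tfrac12|x|^2-\epsilon\chi(x')\kappa(x''),\qquad g(x,\varepsilon)=\nabla M(x)-(\eta',0),
\]
where $\eta'$ has a Student law with $t\in(1,2)$ degrees of freedom. The gradient of the perturbation is $O(\epsilon)$ and vanishes on the unit ball. Hence $\ip{x}{m(x)}\ge|x|^2/2$, and $m(x)=x$ near zero. Assumptions~\ref{ass:lyap}--\ref{ass:lp} and those of \citet[Theorem~1]{LLWW} hold for every $p\in(1,t)$. Take $n=\lceil\ell^2/\gamma\rceil$ and $A=\{x''>10^{-4}\epsilon^2\}$. We show that
\[
 \Pp(X_n\in A)=0\ \text{ if }x_0=0,\qquad \Pp(X_n\in A)\ge cL_\gamma(1)\ \text{ if }x_0=(0,1).
\]
No limit measure can therefore serve both starting points. The first claim holds because the second coordinate stays at zero.

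Let $x_0=(0,1)$. Then $X_j''\ge(1-\gamma)^j\ge e^{-2\ell^2}$ for $j\le n$. Consider indices $k$ with $0.1\le(n-k)\gamma\le0.2$. Let $E_k$ be the event that $k$ is the first of these with $\gamma\eta_k'\in(2.7,2.9)$. The $E_k$ are disjoint, and each has probability at least $c\gamma L_\gamma(1)$. The restriction that $E_k$ places on the past has probability tending to one. Thus, given $E_k$, we have $X_{k-1}\to0$ in probability by \eqref{eq:moment}. The later partial sums of $\gamma\eta_j'$ are uniformly small in probability by \eqref{eq:eta-max}. In the strip $2\le x'\le3$ the first coordinate follows the linear recursion, and $2.6e^{-0.2}>2.1$. So, with conditional probability $1-o(1)$, the chain remains in the strip from time $k$ to time $n$.

In the strip, $w_j=X_j''/(\gamma\epsilon/2)^2$ satisfies $w_{j+1}\ge w_j+\sqrt{w_j}$ whenever $X_j''\le\epsilon^2/4$. If $X_j''$ ever exceeds this level, it stays above $(1-\gamma)\epsilon^2/4$. Otherwise $w_j$ reaches $1/2$ within $O(\log\ell)$ steps, since $w_{j+1}\ge\sqrt{w_j}$. After that, $\sqrt{w_j}$ gains at least $1/3$ per step for at least $0.09/\gamma$ steps, and so $\sqrt{X_n''}\ge0.015\epsilon$. In both cases $X_n\in A$. Summing over $k$ proves the second claim.

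\end{document}
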